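\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Optimal control and blow-up for a Stokes--Nernst--Planck--Poisson system with a measurable director}
\author{Claude}
\date{Autonomous unpublished manuscript}

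\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the three-dimensional Stokes--Nernst--Planck--Poisson system with diffusion matrix $I+\lambda\,d\otimes d$ and permittivity matrix $I+\eps\,d\otimes d$, controlled through a Robin condition. Cavalleri and Plato proved well-posedness and first-order optimality conditions for $\lambda=\eps$, a time-independent Lipschitz director $d$ and a $C^2$ domain. We prove these results for every bounded measurable director $d(t,x)$, every Lipschitz domain and controls in $L^\infty(0,T;L^q(\Gamma))$, $q>2$. The bounds on the concentrations do not depend on $T$, and the control-to-state operator is analytic. The same holds if $|\lambda-\eps|$ is small relative to the data. Conversely, for every pair $\lambda\ne\eps$ we construct a director of constant length for which the solution with smooth initial data and zero control blows up in finite time. Thus, for bounded directors, the system is globally well-posed for all data if and only if $\lambda=\eps$.
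\end{abstract}

\section{Introduction}

In a microfluidic device, an electrolyte can be stirred by a voltage applied at the walls. If the solvent is a nematic liquid crystal, both the mobility of the ions and the permittivity depend on the local orientation of the molecules. This orientation may jump across walls, have defects, and be switched in time. It is therefore natural to ask how much regularity of the orientation the mathematical theory needs, and whether the two anisotropies have to agree.

\paragraph{The state system.}
Let $\Omega\subset\R^3$ be bounded, with boundary $\Gamma$ and outer normal $\nu$, and put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$. Given a director $d\colon Q\to\R^3$, set
\[
\Lambda=I+\lambda\,d\otimes d,\qquad \E=I+\eps\,d\otimes d .
\]
The velocity $v$, the concentrations $c^\pm$, the charge $\rho=c^+-c^-$ and the potential $\psi$ solve
\begin{equation}\label{sys}
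\begin{aligned}
\kappa\,\partial_tv-\Delta v+\nabla p+\rho\nabla\psi=0,\qquad \dv v&=0&&\text{in }Q,\\
\partial_tc^\pm+\dv(c^\pm v)-\dv\big(\Lambda(\nabla c^\pm\pm c^\pm\nabla\psi)\big)&=0&&\text{in }Q,\\
-\dv(\E\nabla\psi)&=\rho&&\text{in }Q,\\
v=0,\quad \Lambda(\nabla c^\pm\pm c^\pm\nabla\psi)\cdot\nu=0,\quad \E\nabla\psi\cdot\nu+\tau\psi&=\xi&&\text{on }\Sigma,
\end{aligned}
\end{equation}
with $v(0)=v_0$ and $c^\pm(0)=c_0^\pm$. The boundary datum $\xi$ is the control.

\paragraph{Optimal mixing.}
Following Cavalleri and Plato \cite{CP}, we minimize
\[
\mathcal J=-\frac{\alpha_v}2\int_Q|\curl v|^2+\sum_\pm\frac{\alpha_\pm}2\int_Q|c^\pm-c_Q^\pm|^2+\frac{\alpha_\xi}2\int_\Sigma|\xi|^2
\]
over $\X_{\rm ad}=\{\xi:\xi_l\le\xi\le\xi_u\}$, subject to \eqref{sys}. The first term rewards vorticity.

\paragraph{Related literature.}
The closest work is \cite{CP}. It establishes global well-posedness, existence of optimal controls and first-order conditions when $\lambda=\eps$, $d\in W^{1,\infty}(\Omega)$, $\Gamma\in C^2$ and $\xi\in L^\infty(\Sigma)$. The proof uses the free energy, which requires a time-independent director, and the bound $\nabla\psi\in L^6$. Neither tool is available for measurable $d(t,x)$. Gradient integrability above $3$ is also assumed for boundedness in related drift-diffusion models \cite{HJP}.

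For $\lambda\neq\eps$, H\"omberg, Lasarzik and Plato \cite{HLP} construct finite-energy weak solutions of the Navier--Stokes version, with a Lipschitz director tangent to $\Gamma$. They do not obtain boundedness or uniqueness. Strong solutions and continuation criteria with an evolving director are studied in \cite{DLS}. For $\lambda=\eps$ on the torus, a maximum principle that needs no regularity of the director is derived as an a priori estimate in \cite{FRSZ}. The cubic dissipation behind it also drives the isotropic two-species theory \cite{CIL,Lee}, and we use it too.

Our counterexample uses convex integration in the form developed in \cite{MS,DS}. This method has produced irregular solutions of linear equations with measurable coefficients \cite{AFS,DL} and of nonlinear diffusion systems \cite{Yan}.

\paragraph{Main results and outline of the paper.}
\begin{itemize}
\item \emph{Well-posedness without regularity of the director.} For $\lambda=\eps$, problem \eqref{sys} is globally well-posed for all $d\in L^\infty(Q)$, all Lipschitz domains and all $\xi\in L^\infty(0,T;L^q(\Gamma))$, $q>2$. The concentrations are bounded independently of $T$. This persists for $\lambda\ne\eps$ under a smallness condition that does not involve $T$, $\kappa$ or $v_0$ (Theorems~\ref{thm:wp} and~\ref{thm:lip}).
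\item \emph{Optimal control.} In the same generality, optimal controls exist, the control-to-state operator is analytic, and the optimality conditions hold (Theorems~\ref{thm:opt}, \ref{thm:an} and~\ref{thm:foc}).
\item \emph{Necessity of the structural condition.} For every $\lambda\ne\eps$, however close the two values are, there are a bounded director and smooth data with finite-time blow-up (Theorem~\ref{thm:blow}).
\end{itemize}
The director in the last result is time-dependent, only measurable, and of large length. We do not decide whether large solutions stay bounded when $\lambda\ne\eps$ and $d$ is a fixed Lipschitz function of $x$.

Section~\ref{s:pre} contains the estimate that replaces $\nabla\psi\in L^6$. Section~\ref{s:wp} treats the state system, Sections~\ref{s:oc}--\ref{s:foc} the control problem, and Section~\ref{s:blow} the blow-up.

\section{Notation and preliminaries}\label{s:pre}

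\paragraph{Function spaces.}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $H^1=H^1(\Omega)$. Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)^3$ and $H$ its closure in $L^2$. Let $A$ be the Stokes operator in $H$ and $\mathbb P$ the projection onto $H$. On a bounded Lipschitz domain the embedding $D(A)\subset V$ is compact. Put
\[
\mathbb V=D(A)\times(H^1)^2,\qquad \mathbb H=V\times (L^2)^2,\qquad \mathbb V'=H\times((H^1)')^2,
\]
and $\Y=L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V')\subset C([0,T];\mathbb H)$. We fix $q\in(2,\infty)$, set $\X=L^\infty(0,T;L^q(\Gamma))$, and denote by $\X_R$ the open ball of radius $R$ in $\X$.

\paragraph{Useful inequalities.}
For $w\in H^1$ and $2\le r\le\infty$, the Gagliardo--Nirenberg and trace inequalities give
\begin{gather}
\|w\|_2\le C\|w\|_1^{2/5}\|w\|_{H^1}^{3/5},\qquad \|w\|_3\le C\|w\|_2^{1/2}\|w\|_{H^1}^{1/2},\label{gn}\\
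\|w\|_{L^{2r'}(\Gamma)}^2\le C\|w\|_2^{1-2/r}\|w\|_{H^1}^{1+2/r}.\label{trace}
\end{gather}
We also use Lions' theorem \cite[Ch.~3]{LM}. It states that a linear evolution problem in a Gelfand triple $W\subset W_0\subset W'$ is well-posed in $L^2(0,T;W)\cap H^1(0,T;W')$ if its bilinear form is measurable in time, uniformly bounded, and satisfies a uniform G\aa rding inequality.

\paragraph{The electric potential.}
Let $\Omega$ be Lipschitz, $\tau>0$ and $d\in L^\infty(Q)$. For almost every $t$, let $\psi=\Psi(\rho,\xi)\in H^1$ be the solution of
\begin{equation}\label{poi}
\int_\Omega\E\nabla\psi\cdot\nabla\varphi+\tau\int_\Gamma\psi\varphi=\int_\Omega\rho\varphi+\int_\Gamma\xi\varphi\qquad\forall\varphi\in H^1 .
\end{equation}
By Lax--Milgram, $\|\psi\|_{H^1}\le C(\|\rho\|_{8/5}+\|\xi\|_{L^2(\Gamma)})$. Since $8/5>3/2$ and $q>2$, the De Giorgi estimate for Robin problems \cite[Thm.~3.14]{Ni} gives $\alpha\in(0,1)$ with
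\begin{equation}\label{hol}
\|\psi\|_{C^{0,\alpha}(\overline\Omega)}\le CN,\qquad N:=\|\rho\|_{8/5}+\|\xi\|_{L^q(\Gamma)} .
\end{equation}
Its proof is by reflection and interior regularity, so $C$ and $\alpha$ depend only on $\Omega,\tau,q$ and a bound for $\eps|d|^2$. The next lemma follows by a classical Caccioppoli argument.

\begin{lem}[Multiplier estimate]\label{lem:mult}
With $\vartheta=\alpha/2$, every $w\in H^1$ satisfies
\[
\|w\nabla\psi\|_2\le CN\|w\|_2^{\vartheta}\|w\|_{H^1}^{1-\vartheta}.
\]
\end{lem}
\begin{proof}
Let $w$ be smooth and vanish outside a ball of radius $h\le1$ centered at $x_0\in\overline\Omega$. Testing \eqref{poi} with $(\psi-\psi(x_0))w^2$ gives
\[
\|w\nabla\psi\|_2^2\le CNh^\alpha\Big(\|w\nabla\psi\|_2\|\nabla w\|_2+\|\rho\|_{3/2}\|w\|_6^2+\|\xi-\tau\psi\|_{L^2(\Gamma)}\|w\|_{L^4(\Gamma)}^2\Big).
\]
Hence $\|w\nabla\psi\|_2^2\le CN^2h^\alpha\|w\|_{H^1}^2$. For general smooth $w$, apply this to $\chi_iw$, where $\sum\chi_i^2=1$ is a partition of unity at scale $h$ with bounded overlap. This yields
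\[
\|w\nabla\psi\|_2^2\le CN^2h^\alpha\big(\|w\|_{H^1}^2+h^{-2}\|w\|_2^2\big).
\]
Choose $h=\|w\|_2/\|w\|_{H^1}$ and conclude by density.
\end{proof}

\section{Well-posedness of the state system}\label{s:wp}

\begin{ass}\label{ass}
The domain $\Omega$ is bounded and Lipschitz, $\kappa,\tau,\lambda,\eps>0$, and $d\in L^\infty(Q;\R^3)$. The initial data satisfy $v_0\in V$ and $0\le c_0^\pm\in L^\infty(\Omega)$.
\end{ass}

\begin{definition}[Weak solution]
A weak solution is a triple $y=(v,c^+,c^-)\in\Y$ with $y(0)=y_0:=(v_0,c_0^+,c_0^-)$ such that, for almost every $t$ and with $\psi=\Psi(\rho,\xi)$, we have $\kappa v'+Av+\mathbb P(\rho\nabla\psi)=0$ and
\begin{equation}\label{np}
\langle\partial_tc^\pm,\varphi\rangle+\int_\Omega\big(\Lambda(\nabla c^\pm\pm c^\pm\nabla\psi)-c^\pm v\big)\cdot\nabla\varphi=0\qquad\forall\varphi\in H^1 .
\end{equation}
\end{definition}
All terms are defined by Lemma~\ref{lem:mult}. Under the hypotheses of \cite{CP}, this is the notion of solution used there.

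\begin{thm}[Existence, uniqueness and uniform bounds]\label{thm:wp}
Let Assumption~\ref{ass} hold. For each $\xi\in\X$ there is at most one weak solution. Moreover, there is a continuous nondecreasing function $\Theta\ge0$ with $\Theta(0,0)=0$, depending only on $\Omega,\tau,q,\eps$ and $\|d\|_{L^\infty}$, with the following property. If
\begin{equation}\label{small}
|\lambda-\eps|\;\Theta\big(\|(c_0^+,c_0^-)\|_2,R\big)\le1 ,
\end{equation}
in particular if $\lambda=\eps$, then a weak solution exists for every $\xi\in\X_R$. It satisfies $c^\pm\ge0$ and, for almost every $t$,
\begin{equation}\label{unif}
\|c^\pm(t)\|_\infty+\|v(t)\|_V+\|\psi(t)\|_{H^1\cap C^{0,\alpha}}\le C_R ,
\end{equation}
where $C_R$ is independent of $T$ and $\xi$. The solutions with $\xi\in\X_R$ are bounded in $\Y$.
\end{thm}

Put $\mathbb W=V\times(H^1)^2$ and $\mathcal Z=L^2(0,T;\mathbb W)\cap H^1(0,T;\mathbb W')$. Here the pivot space is $H\times(L^2)^2$, with weight $\kappa$ on the first component.

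\begin{thm}[Lipschitz continuous dependence]\label{thm:lip}
Any two solutions given by Theorem~\ref{thm:wp} satisfy
\[
\|y_1-y_2\|_{\mathcal Z}+\|\psi_1-\psi_2\|_{L^2(0,T;H^1)}\le C\big(\|y_1(0)-y_2(0)\|_2+\|\xi_1-\xi_2\|_{L^2(\Sigma)}\big),
\]
where $C$ depends only on $T$, the parameters of the system and the bounds \eqref{unif}.
\end{thm}

\begin{thm}[Blow-up]\label{thm:blow}
Let $\Omega$ be the unit ball, and let $\kappa,\tau,T,\lambda,\eps>0$ with $\lambda\ne\eps$. There are $T_*\in(0,T)$, a measurable director $d$ with $|d|$ constant, and a positive $c_0^+\in C^\infty(\overline\Omega)$ with the following property. For $\xi=0$, $v_0=0$ and $c_0^-=0$, the weak solution exists on every interval $[0,T']$ with $T'<T_*$ and satisfies
\[
\frac{C^{-1}}{|x|^2+T_*-t}\le c^+(t,x)\le\frac{C}{|x|^2+T_*-t}.
\]
In particular $\|c^+(t)\|_{3/2}\to\infty$ as $t\to T_*$, and there is no weak solution on $[0,T]$.
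\end{thm}

\begin{cor}
Fix $\kappa,\tau,T,\lambda,\eps>0$. Problem \eqref{sys} has a weak solution for all $\Omega,d,y_0$ as in Assumption~\ref{ass} and all $\xi\in\X$ if and only if $\lambda=\eps$.
\end{cor}

\subsection{Existence and uniqueness (proof of Theorem~\ref{thm:wp})}

\paragraph{Step 1: Local solutions.}
Write the system as $y'+\mathcal L(t)y+\mathcal B(y,\xi;y)=0$. Here $\mathcal L$ consists of $\kappa^{-1}A$ and the diffusion operators, and
\[
\mathcal B(y,\xi;\tilde y)=\Big(\kappa^{-1}\mathbb P(\tilde\rho\nabla\psi),\ \varphi\mapsto\int_\Omega\tilde c^\pm(\pm\Lambda\nabla\psi-v)\cdot\nabla\varphi\Big),\qquad\psi=\Psi(\rho,\xi).
\]
The map $\mathcal B$ is bilinear in $(y,\xi)$ and $\tilde y$. For a time interval $I$ let $[y]_I=\|y\|_{L^\infty(I;\mathbb H)}+\|y\|_{L^2(I;\mathbb V)}$. Lemma~\ref{lem:mult}, the bound $\|\tilde cv\|_2\le\|\tilde c\|_3\|v\|_6$, \eqref{gn} and H\"older's inequality in time give
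\begin{equation}\label{bil}
\|\mathcal B(y,\xi;\tilde y)\|_{L^2(I;\mathbb V')}\le C|I|^{\vartheta/2}\big(\|y\|_{L^\infty(I;\mathbb H)}+\|\xi\|_\X\big)[\tilde y]_I .
\end{equation}
By Lions' theorem, the linear problem $y'+\mathcal Ly=f$ is uniquely solvable. For $I=(t_0,t_1)$ with $|I|\le1$, its solution satisfies $[y]_I\le C(\|y(t_0)\|_{\mathbb H}+\|f\|_{L^2(I;\mathbb V')})$.

The contraction principle now gives a solution on an interval whose length depends only on $\|y(t_0)\|_{\mathbb H}$ and $\|\xi\|_\X$. Applying \eqref{bil} to the difference of two solutions on successive short intervals gives uniqueness. A bound in $\mathbb H$ therefore implies global existence and a bound in $\Y$.

\paragraph{Step 2: Nonnegativity and mass.}
Let $w=\max\{-c^\pm,0\}$ and test \eqref{np} with $-w$. The convective term vanishes, so
\[
\tfrac12\tfrac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|w\nabla\psi\|_2\|\nabla w\|_2 .
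\]
Lemma~\ref{lem:mult} and the inequalities of Young and Gronwall give $w=0$. Testing with $1$ shows that $m=\|c^++c^-\|_1$ is constant in time.

\paragraph{Step 3: The $L^2$ estimate.}
In this step and until we turn to the velocity, constants depend only on $\Omega,\tau,q,\eps$ and $\|d\|_{L^\infty}$. Put
\[
Y=\sum_\pm\|c^\pm\|_2^2,\qquad Z^2=\sum_\pm\|c^\pm\|_{H^1}^2,\qquad\delta=|\lambda-\eps|\,\|d\|_{L^\infty}^2 .
\]
Test \eqref{np} with $c^\pm$, and write $\Lambda=\E+(\Lambda-\E)$ in the drift term. Then use \eqref{poi} with $\varphi=(c^+)^2-(c^-)^2$. This is justified by truncation, since $c^\pm\nabla\psi\in L^2$. As $\rho\,((c^+)^2-(c^-)^2)\ge|\rho|^3$, we obtain
\[
\tfrac12Y'+Z^2+\tfrac12\|\rho\|_3^3\le Y+\tfrac12\int_\Gamma(\tau|\psi|+|\xi|)\sum_\pm(c^\pm)^2+C\delta(Y^{1/2}+R)Z^2 .
\]
By \eqref{hol}, \eqref{trace} and $Y^{1/2}\le Z$, the boundary term is at most
\[
C\|\rho\|_{8/5}Y^{1/2}Z+CR\,Y^{1/2-1/q}Z^{1+2/q}.
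\]
Interpolation gives $\|\rho\|_{8/5}\le m^{7/16}\|\rho\|_3^{9/16}$, and \eqref{gn} gives $Y^{1/2}\le Cm^{2/5}Z^{3/5}$. Since $\frac3{16}+\frac45=\frac{79}{80}<1$, Young's inequality yields
\begin{align*}
C\|\rho\|_{8/5}Y^{1/2}Z\le Cm^{67/80}\|\rho\|_3^{9/16}Z^{8/5}&\le\tfrac12\|\rho\|_3^3+\tfrac16Z^2+Cm^{67},\\
Y+CR\,Y^{1/2-1/q}Z^{1+2/q}&\le\tfrac13Z^2+C(1+R)^{5q/(q-2)}m^2 .
\end{align*}
With $a=Y(0)^{1/2}$ we have $m\le Ca$. Hence
\[
Y'+Z^2\le K+C_0\delta(Y^{1/2}+R)Z^2,\qquad K=C\big(a^{67}+(1+R)^{5q/(q-2)}a^2\big).
\]
Define $Y_*=a^2+2K$ and $\Theta(a,R)=2C_0\|d\|_{L^\infty}^2(\sqrt{2Y_*}+R)$, and assume \eqref{small}. As long as $Y\le2Y_*$ we have
\begin{equation}\label{diss}
Y'+\tfrac12Z^2\le K ,
\end{equation}
and therefore $Y\le Y_*$, because $Z^2\ge Y$. By continuity, $Y\le Y_*$ on the whole interval of existence. (If $a=0$, then $c^\pm=0$ by Step~2.)

Next, testing the Stokes equation with $Av$ gives
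\[
\kappa\tfrac d{dt}\|\nabla v\|_2^2+\|Av\|_2^2\le\|\rho\nabla\psi\|_2^2\le C_RZ^2 .
\]
Adding a large multiple of \eqref{diss} bounds $\|v\|_V$ independently of $T$. So the solution is global, and \eqref{hol} gives the bound on $\psi$.

\paragraph{Step 4: Boundedness of the charges.}
As in \cite{CP}, we use the iteration of Alikakos \cite{Al}. Let $c=c^\pm$, $n=2^j\ge4$ and $c_L=\min\{c,L\}$. Put
\[
w=c\,c_L^{n/2-1},\qquad\phi(c)=c\,c_L^{n-2},\qquad\Phi(c)=\int_0^c\phi .
\]
Then $\phi$ is Lipschitz, $w^2/n\le\Phi\le w^2$, $|\nabla w|^2\le n\phi'|\nabla c|^2$ and $c^2\phi'\le nw^2$. Testing \eqref{np} with $\phi(c)$ gives
\[
\frac d{dt}\int_\Omega\Phi+\frac1{2n}\|\nabla w\|_2^2\le Cn\|w\nabla\psi\|_2^2 .
\]
By Lemma~\ref{lem:mult}, Step~3, \eqref{gn} and Young's inequality, there is $\beta=\beta(\vartheta)$ such that
\[
\frac d{dt}\int_\Omega\Phi+\int_\Omega\Phi\le C_Rn^\beta\|w\|_1^2 .
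\]
Let $A_n=\max\{\|c_0^\pm\|_\infty,\sup_t\|c\|_n\}$. Integrating and letting $L\to\infty$ gives $A_n\le(C_Rn^{\beta+1})^{1/n}A_{n/2}$. The product of these factors over $n=2^j$ converges, and $A_2$ is bounded by Step~3. This proves \eqref{unif}. \qed

\subsection{Continuous dependence (proof of Theorem~\ref{thm:lip})}
For $\eta=(\omega,\gamma^\pm)$ and $\zeta=(u,r^\pm)$ in $\mathbb W$, and $\Upsilon\in H^1$, define
\begin{align*}
b(\Upsilon,\zeta)&=\int_\Omega\Big(\rho u+\sum_\pm\pm c^\pm\Lambda\nabla r^\pm\Big)\cdot\nabla\Upsilon,\\
a(\eta,\zeta)&=\int_\Omega\big(\nabla\omega:\nabla u+(\gamma^+-\gamma^-)\nabla\psi\cdot u\big)+b\big(\Psi(\gamma^+-\gamma^-,0),\zeta\big)\\
&\qquad+\sum_\pm\int_\Omega\big(\Lambda\nabla\gamma^\pm\pm\gamma^\pm\Lambda\nabla\psi-\gamma^\pm v-c^\pm\omega\big)\cdot\nabla r^\pm .
\end{align*}
By \eqref{unif} and Lemma~\ref{lem:mult}, every term of $a$ other than the diffusion terms is bounded by $C\|\eta\|_2^\vartheta\|\eta\|_{\mathbb W}^{1-\vartheta}\|\zeta\|_{\mathbb W}$. So $a$ is bounded and satisfies a G\aa rding inequality. By Lions' theorem, the problem
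\begin{equation}\label{lin}
\langle\eta',\zeta\rangle+a(\eta,\zeta)=-b(\Psi(0,h),\zeta)\qquad\forall\zeta\in\mathbb W
\end{equation}
is well-posed, with $\|\eta\|_{\mathcal Z}\le C(\|\eta(0)\|_2+\|h\|_{L^2(\Sigma)})$.

The difference $y_1-y_2$ solves \eqref{lin} with $h=\xi_1-\xi_2$, if the coefficients are taken as $c^\pm=c_1^\pm$ and $(v,\psi)=(v_2,\psi_2)$. The estimate for $\psi_1-\psi_2$ then follows from \eqref{poi}. \qed

\section{The optimal control problem}\label{s:oc}
In Sections~\ref{s:oc}--\ref{s:foc} we assume \eqref{small} and Assumption~\ref{ass}. The weights in $\mathcal J$ are nonnegative and $c_Q^\pm\in L^2(Q)$. The bounds $\xi_l\le\xi_u$ belong to $\X$, and $\X_{\rm ad}\subset\X_R$. Let $\mathcal S\colon\X_R\to\Y$ be the control-to-state operator and $\mathcal J_{\rm red}(\xi)=\mathcal J(\xi,\mathcal S(\xi))$.

\begin{thm}[Existence of an optimal control]\label{thm:opt}
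$\mathcal J_{\rm red}$ attains its minimum on $\X_{\rm ad}$.
\end{thm}
\begin{proof}
We argue as in \cite{CP}. The states are bounded in $\Y$, so the infimum is finite. A minimizing sequence has a subsequence with $\xi_n\rightharpoonup\xi\in\X_{\rm ad}$ in $L^2(\Sigma)$ and $y_n\rightharpoonup y$ in $\Y$. By the Aubin--Lions lemma, $y_n\to y$ in $L^2(0,T;\mathbb H)$. By linearity, $\psi_n\rightharpoonup\Psi(\rho,\xi)$ in $L^2(0,T;H^1)$.

The products $c_n^\pm\nabla\psi_n$ and $c_n^\pm v_n$ are bounded in $L^2(Q)$, and they converge weakly in $L^1(Q)$ to the products of the limits. Hence $y=\mathcal S(\xi)$. The state terms of $\mathcal J$ converge, since $v_n\to v$ in $L^2(0,T;V)$ and $c_n^\pm\to c^\pm$ in $L^2(Q)$. The control term is weakly lower semicontinuous.
\end{proof}

\section{Differentiability of the control-to-state operator}

\begin{thm}[Analyticity]\label{thm:an}
The map $\mathcal S\colon\X_R\to\Y$ is real analytic. The derivative $\eta=D\mathcal S(\xi)h$ is the solution of \eqref{lin} with $\eta(0)=0$ and with coefficients given by $\mathcal S(\xi)$.
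\end{thm}
\begin{proof}
By \eqref{bil}, the map $\mathcal F(y,\xi)=(y'+\mathcal Ly+\mathcal B(y,\xi;y),\,y(0)-y_0)$ is a continuous polynomial from $\Y\times\X$ to $L^2(0,T;\mathbb V')\times\mathbb H$. Its derivative in $y$ is
\[
\eta\mapsto\big(\eta'+\mathcal L\eta+\mathcal B(y,\xi;\eta)+\mathcal B(\eta,0;y),\ \eta(0)\big).
\]
On an interval $I$, both $\mathcal B$ terms are bounded by $C|I|^{\vartheta/2}[\eta]_I$. Solving on successive short intervals shows that this derivative is an isomorphism. The analytic implicit function theorem and uniqueness give the first claim. Differentiating $\mathcal F(\mathcal S(\xi),\xi)=0$ gives \eqref{lin}.
\end{proof}

\section{First-order optimality conditions}\label{s:foc}
Fix $\xi\in\X_R$ with its state. The adjoint system for $\zeta\in\mathcal Z$ and $\mathsf s\in L^2(0,T;H^1)$ consists of $\zeta(T)=0$ and
\begin{align}
-\langle\zeta',\eta\rangle+a(\eta,\zeta)&=-\alpha_v\int_\Omega\curl v\cdot\curl\omega+\sum_\pm\alpha_\pm\int_\Omega(c^\pm-c_Q^\pm)\gamma^\pm,\label{adj}\\
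\int_\Omega\E\nabla\mathsf s\cdot\nabla\varphi+\tau\int_\Gamma\mathsf s\varphi&=-b(\varphi,\zeta),\label{adjs}
\end{align}
for all $\eta=(\omega,\gamma^\pm)\in\mathbb W$ and $\varphi\in H^1$. It has a unique solution, by Lions' theorem backward in time and Lax--Milgram. Since \eqref{adjs} gives $b(\Psi(\gamma^+-\gamma^-,0),\zeta)=-\int_\Omega(\gamma^+-\gamma^-)\mathsf s$, it is the adjoint system of \cite{CP} in weak form.

\begin{thm}[First-order conditions]\label{thm:foc}
Let $\xi^*$ be an optimal control and $\mathsf s$ its adjoint potential. Then
\[
\int_\Sigma(\alpha_\xi\xi^*+\mathsf s)(\xi-\xi^*)\ge0\qquad\forall\xi\in\X_{\rm ad}.
\]
\end{thm}
\begin{proof}
Let $h=\xi-\xi^*$ and $\eta=D\mathcal S(\xi^*)h$. Test \eqref{adj} with $\eta$, \eqref{lin} with $\zeta$, and \eqref{adjs} with $\Psi(0,h)$. As $\eta(0)=\zeta(T)=0$, the time integral of the right-hand side of \eqref{adj} equals
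\[
-\int_0^Tb(\Psi(0,h),\zeta)\,dt=\int_\Sigma h\,\mathsf s .
\]
Thus $D\mathcal J_{\rm red}(\xi^*)h=\int_\Sigma(\alpha_\xi\xi^*+\mathsf s)h$. This is nonnegative because $\X_{\rm ad}$ is convex.
\end{proof}

\section{Blow-up for $\lambda\ne\eps$ (proof of Theorem~\ref{thm:blow})}\label{s:blow}

The auxiliary notation of this section is independent of the previous ones. Let $\Omega$ be the unit ball, $c^-=0$ and $c=c^+>0$. Put
\[
s=\sqrt{\lambda/\eps},\qquad\sigma=\max\{s,1/s\}>1,\qquad e=-\nabla\psi,\qquad g=e-\nabla\log c .
\]
The Nernst--Planck and Poisson equations split into balance laws and a constitutive relation:
\begin{equation}\label{split}
\partial_tc+\dv(c(u+v))=0,\quad\dv D=c;\qquad\qquad u=\Lambda g,\quad D=\E e .
\end{equation}
We first determine averaged states $(g,e,u,D)$ that an oscillating director can produce. We then build a collapsing solution of the balance laws from such states, estimate the velocity it generates, and add the oscillations.

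\subsection{Relaxation of the constitutive relation}
To $z=(g,e,u,D)\in\R^{12}$ we associate the $3\times2$ matrices $G=(g\,|\,e)$ and $F=\big(\frac{u-g}\lambda\,\big|\,\frac{D-e}\eps\big)$. The constitutive relation reads $F=(d\otimes d)G$. For $k>0$ let
\[
\K_k=\{z:\ |G|\le k,\ F=(d\otimes d)G\text{ for some $d$ with }|d|^2=k\}.
\]
This set is compact. We have
\begin{equation}\label{gram}
\eps\,G^TF=\begin{pmatrix}s^{-2}(u\cdot g-|g|^2)&D\cdot g-g\cdot e\\ s^{-2}(u\cdot e-g\cdot e)&D\cdot e-|e|^2\end{pmatrix}.
\end{equation}
This matrix is symmetric exactly when
\[
h(z):=\frac{u\cdot e-s^2D\cdot g}{1-s^2}-g\cdot e=0 .
\]
Let $S$ be the symmetric part of $G^TF$, and define
\[
\mathcal V_k=\{z:\ S>0,\ \tr(FS^{-1}F^T)<k,\ |G|<k\},\qquad\mathcal N_k=\mathcal V_k\cap\{h=0\}.
\]
The set $\mathcal V_k$ is open. It is bounded, since $|F|^2\le k|S|\le k|G||F|$ on it.

Let $\U_k$ be the union of $\mathcal N_k$ and all segments with both endpoints in $\mathcal N_k$ and direction $(an,bn,0,0)$, where $|n|=1$ and $ab\ne0$. The sets $\U_k$ are bounded and increase with $k$. They are mapped into themselves by
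\begin{equation}\label{scal}
(g,e,u,D)\mapsto(a_1g,a_2e,a_1u,a_2D),\qquad0<a_1,a_2\le1 .
\end{equation}

They are also open. Indeed, along $z+t(an,bn,0,0)$ the function $h$ is a quadratic polynomial in $t$ with leading coefficient $-ab$. If $z$ is an inner point of one of the segments, this polynomial has a simple zero in $\mathcal V_k$ on each side of $z$, and this persists under small perturbations of $z$. If $z$ is close to a given point of $\mathcal N_k$ and $h(z)\ne0$, take $a=1$, $b=\operatorname{sign}h(z)$, and choose $n$ so that the linear term vanishes. The zeros $t=\pm|h(z)|^{1/2}$ then lie in $\mathcal V_k$.

A \emph{wave} is a map
\[
z'=(\nabla\dv\omega_1,\nabla\dv\omega_2,\curl\omega_3,\curl\omega_4),\qquad\omega_i\in C_c^\infty((0,1)^4;\R^3),
\]
of the variables $(t,x)$, with derivatives taken in $x$.

\begin{lem}\label{lem:wave}
For each $z\in\U_k$ and $\eta>0$ there is a wave $z'$ such that $z+z'\in\U_k$ everywhere and $\int_{(0,1)^4}\dist(z+z',\K_k)<\eta$.
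\end{lem}
\begin{proof}
Let $\Phi(z)$ be the infimum of this integral over all waves with $z+z'\in\U_k$. Clearly $\Phi\le\dist(\cdot,\K_k)$.

We claim that $\Phi$ is convex on every segment $[z^-,z^+]\subset\U_k$ with $z^+-z^-=(an,bn,u',D')$, $|n|=1$ and $u'\cdot n=D'\cdot n=0$. Let $z=\theta z^++(1-\theta)z^-$. Take a smooth $1$-periodic function $H_0$ with mean zero and values in $[-\theta,1-\theta]$. Choose it equal to $1-\theta$ and $-\theta$ on intervals of lengths close to $\theta$ and $1-\theta$, respectively. Let $H_1,H_2$ be its periodic first and second primitives. Let $0\le\chi\le1$ be a cutoff equal to $1$ on most of $(0,1)^4$. Set
\[
(\omega_1,\omega_2)=N^{-2}\chi H_2(Nx\cdot n)\,(an,bn),\qquad(\omega_3,\omega_4)=N^{-1}\chi H_1(Nx\cdot n)\,(u'\times n,D'\times n).
\]
Then $z'=\chi H_0(Nx\cdot n)(z^+-z^-)+O(1/N)$, with no error where $\chi$ is locally $1$. For large $N$, $z+z'$ stays in $\U_k$. It equals $z^+$ and $z^-$ on open sets of measure close to $\theta$ and $1-\theta$. Nearly fill these sets with finitely many disjoint cubes, and insert in them rescaled almost optimal waves for $z^\pm$. This proves the claim.

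Now let $z\in\mathcal N_k$. Then $G$ has rank two, and $B_0=FS^{-1}F^T$ satisfies $B_0G=F$. Let $n$ be a unit vector orthogonal to $g$ and $e$. Adding a positive multiple of $n\otimes n$ to $B_0$ gives a positive definite $B$ with $BG=F$, whose trace $k'<k$ is as close to $k$ as we wish.

Conversely, let $B'>0$ with $\tr B'<k$, and let $z_{B'}$ be the state with matrices $G$ and $B'G$. It lies in $\mathcal N_k$, because $B'G(G^TB'G)^{-1}G^TB'\le B'$. Two such states differ by a vector $(0,0,u',D')$, and any two vectors in $\R^3$ have a common normal. By the claim, $B'\mapsto\Phi(z_{B'})$ is convex.

By the spectral theorem, $B$ is a convex combination of three matrices $d_i\otimes d_i$ with $|d_i|^2=k'$. It is then also a convex combination of the positive definite matrices $(1-\mu)d_i\otimes d_i+\mu B$, for any $\mu\in(0,1)$. Hence $\Phi(z)\le C(\mu+k-k')$, and so $\Phi=0$ on $\mathcal N_k$. One more application of the claim gives $\Phi=0$ on $\U_k$.
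\end{proof}

Let $\W$ be the open set of states with $u\cdot g>0$, $D\cdot e>0$ and
\begin{equation}\label{W}
|u\cdot e\pm D\cdot g|<|s^{1/2}\pm s^{-1/2}|\sqrt{(u\cdot g)(D\cdot e)}\qquad\text{for both signs}.
\end{equation}
It would be empty for $\lambda=\eps$. It is invariant under \eqref{scal} for all $a_1,a_2>0$, and under multiplication of $(u,D)$ by a positive number. Since $s\ne1$, direct substitution shows:
\begin{itemize}
\item[(a)] $(g,g,u,D)\in\W$ if $D\cdot g>0$ and $\sigma^{-1}<(u\cdot g)/(D\cdot g)<\sigma$;
\item[(b)] $(g,e,g/3,e/3)\in\W$ for all $g,e\ne0$.
\end{itemize}
We call a family of states \emph{admissible} if the normalized states $(g/|g|,e/|e|,u/|g|,D/|e|)$ lie in a compact subset of $\W$. Admissibility is preserved if $g,u$ are changed by at most $\eta|g|$ and $e,D$ by at most $\eta|e|$, for $\eta$ small.

\begin{lem}\label{lem:M}
Let $\mathcal C\subset\W$ be compact. For every sufficiently large $M$ there is $k$ such that $z_M=(g,e,sMu,MD)\in\U_k$ for all $(g,e,u,D)\in\mathcal C$.
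\end{lem}
\begin{proof}
Put $\alpha=s\,u\cdot g$, $\beta=D\cdot e$ and $P=s(u\cdot e-sD\cdot g)/(1-s^2)$, so that $h(z_M)=MP-g\cdot e$. Choose a unit vector $n$ orthogonal to $u$ and $D$, and $a,b$ with $a^2=\sqrt{\alpha/\beta}=b^{-2}$. Then
\[
h\big(z_M+t(an,bn,0,0)\big)=MP-(g+tan)\cdot(e+tbn).
\]
If $h(z_M)\ne0$, choose the signs so that $ab=\operatorname{sign}h(z_M)$. There are then two zeros $t$ of opposite sign. If $h(z_M)=0$, take the zero $t=0$. In all cases $t^2=M|P|+O(\sqrt M)$, uniformly on $\mathcal C$. At these zeros, \eqref{gram} gives
\[
\frac\eps M\,G^TF=\begin{pmatrix}s^{-2}a^2(\sqrt{\alpha\beta}-|P|)&D\cdot g-P\\ D\cdot g-P&b^2(\sqrt{\alpha\beta}-|P|)\end{pmatrix}+O(M^{-1/2}).
\]
The matrix on the right is positive definite precisely when
\[
\sqrt{\alpha\beta}>|P|+s|D\cdot g-P|=\max_\pm\frac{s\,|u\cdot e\pm D\cdot g|}{|1\pm s|},
\]
and this is \eqref{W}. So for large $M$ the zeros lie in $\bigcup_k\mathcal N_k$, and $z_M\in\bigcup_k\U_k$. As the $\U_k$ are open and increasing, compactness gives a single $k$.
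\end{proof}

\subsection{A collapsing solution of the balance laws}

\begin{propo}\label{prop:bar}
There are $\ell_0,r_0>0$ with $8r_0\ell_0<1$, points $y_0,y_1\in\R^3$, and smooth functions $\bar c,\bar\psi,\bar u,\bar D$ of $(\ell,x)\in(0,\ell_0]\times\overline\Omega$ with the following properties. Here $\bar e=-\nabla\bar\psi$ and $\bar g=\bar e-\nabla\log\bar c$.
\begin{itemize}
\item[(i)] $\ell^{-1}\partial_\ell\bar c=\dv(\bar c\bar u)$ and $\dv\bar D=\bar c$ in $\Omega$, and $\bar u=0$ on $\Gamma$.
\item[(ii)] For $|x|\le1/2$, $\bar c=\ell^{-2}U(x/\ell)$ and $\bar e=\ell^{-1}e(x/\ell)$, with $U,e$ smooth on $\R^3$. All four functions are radial for $|x|\ge2r_0\ell$.
\item[(iii)] $C^{-1}\le(|x|^2+\ell^2)\bar c\le C$, $\ |\bar g|+|\bar e|\le C/\ell$, and
$\displaystyle|\bar g|\ge\frac{|x-\ell y_0|\,(1-|x|)}{C(|x|+\ell)^2}$.
\item[(iv)] The states $(\bar g,\bar e,\bar u,\bar D)$ with $x\in\Omega\setminus\{\ell y_0,\ell y_1\}$ form an admissible family.
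\end{itemize}
\end{propo}

\begin{proof}
Let $y_0=(0,0,1)$, $\varrho=|y-y_0|$ and $n=(y-y_0)/\varrho$. Let $B_\varrho$ and $S_\varrho$ be the ball and sphere of radius $\varrho$ about $y_0$. For a density $U$ put
\[
f=-2U-y\cdot\nabla U,\qquad m(\varrho)=\int_{B_\varrho}U,\qquad J(\varrho)=\int_{B_\varrho}f=m(\varrho)-\int_{S_\varrho}U\,y\cdot n .
\]
Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac16,\infty)$.

\emph{Step 1: The density.} The function $U_\infty=2/(1+|y|^2)$ has $f=-U_\infty^2$, and $\int_{\R^3}U_\infty^2=4\pi^2$. Choose a smooth $\beta\ge0$ with integral $4\pi^2$ and compact support in $\{0<\varrho<\frac18,\ y\cdot n<0\}$. Set
\[
U_0=U_\infty-2\varrho\chi(\varrho)n_3+\beta .
\]
This is positive, since $U_\infty>\frac13$ on $B_{1/6}$. For this density,
\[
J(\varrho)=-\int_{B_\varrho}U_\infty^2+2\chi(\varrho)|B_\varrho|+\int_{B_\varrho}\beta-\int_{S_\varrho}\beta\,y\cdot n .
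\]
For $\varrho\le\frac18$ we have $J>0$, because $U_\infty^2<2$ on $B_{1/8}$. For $\varrho\ge\frac18$ we have $J\ge\int_{\R^3\setminus B_\varrho}U_\infty^2>0$.

At $y_0$ we have $U_0=f=1$, so $J/m\to1$ as $\varrho\to0$. As $\varrho\to\infty$, we have $m\sim8\pi\varrho$, $J\sim16\pi/\varrho$ and $U_0\sim2/\varrho^2$. Hence the inequalities
\begin{equation}\label{range}
\sigma^{-1}\min_{S_\varrho}U<\frac{J(\varrho)}{m(\varrho)}<\sigma\max_{S_\varrho}U
\end{equation}
hold for $U_0$ when $\varrho$ lies outside some compact interval $I\subset(0,\infty)$.

To obtain them on $I$ too, we insert a thin region of low density and one of high density. Take $\chi_1\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $I$. Let $\beta_\pm\ge0$ be smooth functions on the unit sphere, supported in two disjoint caps of radius $\eta$, with $\max\beta_-=1-\eta$ and $\int\beta_+=1$. Put
\[
U=U_0+\chi_1(\varrho)\big(a(\varrho)\beta_+(n)-\beta_-(n)U_0\big),\qquad a(\varrho)=\int_{|n|=1}\beta_-(n)U_0(y_0+\varrho n).
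\]
Then $U>0$, $m$ is unchanged, $J$ changes by $O(\eta^2)$, and $U=U_0$ outside the caps. So for small $\eta$, \eqref{range} persists outside $I$. On $I$ we have $\min_{S_\varrho}U=O(\eta)$, and $\max_{S_\varrho}U$ is as large as we wish if $\beta_+$ is concentrated enough. Thus \eqref{range} holds for all $\varrho>0$.

\emph{Step 2: The fluxes.} We construct smooth fields $D,j$ with $\dv D=U$, $\dv j=f$ and
\begin{equation}\label{flux}
\sigma^{-1}U\,D\cdot n<j\cdot n<\sigma\,U\,D\cdot n\qquad(y\ne y_0).
\end{equation}
Note that \eqref{flux} implies $D\cdot n>0$. Put $u=j/U$. Near $y_0$ take
\[
(D,j)=(y-y_0)\int_0^1(U,f)\big(y_0+t(y-y_0)\big)\,t^2\,dt .
\]
Then $D$ and $u$ both equal $(y-y_0)/3+O(\varrho^2)$. For large $r=|y|$ take
\[
D=2\big(r+\arctan(1/r)\big)\,y/r^3,\qquad j=D-yU .
\]
Then $u=(1+o(1))D$ as $r\to\infty$. These two pairs satisfy the divergence equations and \eqref{flux} near $y_0$ and near infinity, respectively. Their fluxes through $S_\varrho$ are $m(\varrho)$ and $J(\varrho)$; for the second pair this uses $\int(U-U_\infty)=4\pi^2$.

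Given any $\varrho_*>0$, \eqref{range} provides a smooth probability density $w>0$ on the unit sphere such that
\[
\theta(\varrho):=\frac{J(\varrho)}{m(\varrho)\int w(n)U(y_0+\varrho n)}\in(\sigma^{-1},\sigma)\qquad\text{for $\varrho$ near }\varrho_* .
\]
There the pair $D=m\varrho^{-2}w(n)n$, $j=\theta UD$ has the same fluxes and satisfies \eqref{flux}.

Patch these pairs with a partition of unity in $\varrho$. This preserves the fluxes and \eqref{flux}. The errors $\dv D-U$ and $\dv j-f$ are then supported in a compact annulus and have mean zero on every $S_\varrho$. We remove them by solving the Laplace--Beltrami equation on each sphere and subtracting the tangential gradient of the solution. This does not affect \eqref{flux}.

\emph{Step 3: The potential.} Let $\chi_2$ be a smooth cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $r_0$ and $L$ put
\[
\gamma=\tfrac12\nabla\log\big(1+|y-\chi_2(|y|/r_0)y_0|^2\big),\qquad g=L\gamma,\qquad e=g+\nabla\log U .
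\]
Then $\gamma=(y-y_0)/(1+\varrho^2)$ for $|y|\le r_0$, and $\gamma=y/(1+|y|^2)$ for $|y|\ge2r_0$. For $|y|\ge r_0$ we have $|y|\gamma=y/|y|+O(1/r_0)$. Fix $r_0$ so large that $U=U_\infty$ and the outer formulas of Step~2 hold for $|y|\ge r_0$, with $D\cdot\gamma>0$ there.

Let $\varrho_0$ be small. For large $L$, the field $e/L$ has Jacobian $I+O(\varrho_0+1/L)$ in $B_{\varrho_0}$. It has a unique zero $y_1=y_0+O(1/L)$ there, and $|e/L|\ge|y-y_1|/2$. Subtract from $D$ the divergence-free field $\frac12\curl\big(\chi(\varrho)D(y_1)\times(y-y_0)\big)$, which is $O(1/L)$ in $C^1$. The new $D$ vanishes at $y_1$. Consequently, in $B_{\varrho_0}$,
\[
|u-\gamma/3|\le C\varrho_0|\gamma|,\qquad|D-e/(3L)|\le C(\varrho_0+1/L)\,|e/L| .
\]
By (b), we can fix $\varrho_0$ so that the states $(\gamma,e/L,u,D)$ on $B_{\varrho_0}\setminus\{y_0,y_1\}$ are admissible for all large $L$.

Outside $B_{\varrho_0}$, the states $(\gamma,\gamma,u,D)$ with the uncorrected $D$ lie in $\W$, by (a) and Step~2. Their normalizations approach $(n,n,2n,2n)\in\W$ at infinity, so they are admissible. In this region $|\nabla\log U|\le C|\gamma|$. Therefore $(\gamma,e/L,u,D)$ is admissible there for large $L$, and so is $(g,e,u,D)$. Fix such an $L$ with $1-2/L>\sigma^{-1}$.

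For $|x|\le1/2$ set $\bar c=\ell^{-2}U(x/\ell)$ and $(\bar g,\bar e,\bar u,\bar D)=\ell^{-1}(g,e,u,D)(x/\ell)$. The two equations in (i) follow from $\dv j=f$ and $\dv D=U$.

\emph{Step 4: The boundary layer.} Let $r=|x|$. Take a smooth $\omega$ with $\omega=1$ on $[0,\frac12]$, $\omega>0$ on $[0,1)$ and $\omega(1)=0\ne\omega'(1)$. Define
\begin{gather*}
c_*(r)=\frac2{r^2}\exp\Big(L\int_{1/2}^r\frac{1-\omega(t)}t\,dt\Big),\qquad m_*(r)=1+\int_{1/2}^rc_*(t)t^2\,dt,\\
\bar m(\ell,r)=m_*+\tfrac12\,r\,\omega\,c_*m_*\,\ell\arctan(\ell/r).
\end{gather*}
For $\frac14\le r\le1$ put
\[
\bar c=\frac{\partial_r\bar m}{r^2},\qquad\bar D=\bar m\frac x{r^3},\qquad\bar c\bar u=\frac{\partial_\ell\bar m}\ell\frac x{r^3},\qquad\bar g=\frac{L\omega x}{\ell^2+r^2},\qquad\bar e=\bar g+\nabla\log\bar c .
\]
For $r\le\frac12$ we have $\bar m=2(r+\ell\arctan(\ell/r))$, so these formulas agree with Step~3 when $8r_0\ell<1$. Property (i) holds, and $\bar e$ is a gradient on $\Omega$, which defines $\bar\psi$.

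The functions $\bar c$, $\bar D$, $\bar u/\omega$, $\bar g/\omega$ and $\bar e$ extend continuously to $\ell=0$, $\frac12\le r\le1$. There
\[
\bar c=c_*>0,\qquad\bar u=\omega\bar D,\qquad\bar g=L\omega x/r^2,\qquad\bar e=(L-2)x/r^2 .
\]
The normalized states at $\ell=0$ satisfy (a) with ratio $1-2/L$. Thus $\bar c>0$ and (iv) hold if $\ell_0$ is small. The bounds (iii) follow from the formulas.
\end{proof}

\subsection{The velocity}
For a large parameter $M$ put
\[
\ell(t)=(\ell_0^2-2sMt)^{1/2},\qquad T_*=\frac{\ell_0^2}{2sM},\qquad\hat c=M\bar c,\qquad\hat D=M\bar D,\qquad\hat J=sM^2\bar c\bar u ,
\]
evaluated at $\ell=\ell(t)$. Then $\partial_t\hat c+\dv\hat J=0$, $\dv\hat D=\hat c$, and $\hat J=0$ on $\Gamma$. Let $\hat\psi$ be $\bar\psi$ plus the function of time for which $\tau\hat\psi=\hat D\cdot\nu$ on $\Gamma$. Let $\hat v$ solve the Stokes problem with force $-\hat c\nabla\hat\psi$ and zero initial value. Define
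\[
\|v\|_*=\sup_{t<T_*,\,x\in\Omega}\big((|x|+\ell)|v|+(|x|+\ell)^2|\nabla v|\big).
\]
We use the smoothing property of the Stokes semigroup in the ball,
\begin{equation}\label{sg}
\|e^{-tA}\mathbb Pf\|_{C^1(\overline\Omega)}\le Ct^{-7/8}\|f\|_6 .
\end{equation}
It follows from analyticity in $L^6$ and the embeddings $D(A^{7/8})\subset H^{7/4,6}\subset C^1$ for the $L^6$ realization of $A$ \cite{Gi}.

\begin{lem}\label{lem:v}
$\|\hat v\|_*\le CM^{7/8}$, with $C$ independent of $M\ge1$.
\end{lem}
\begin{proof}
Radial vector fields are gradients. By (ii), the force therefore equals $M\ell^{-3}f_0(x/\ell)$ up to a gradient, where $f_0=\chi_2(|y|/(2r_0))\,Ue$ is smooth and supported in $|y|\le4r_0$. Let $w$ solve the Stokes problem in $\R^3$ with this force and $w(0)=0$. The standard bounds for the Oseen kernel give
\[
|\nabla^ie^{\theta\Delta}\mathbb P_{\R^3}f_0(y)|\le C_i(1+|y|)^{-3-i}\qquad\text{for all }\theta\ge0 .
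\]
Since $|dt|=\ell\,|d\ell|/(sM)$, Duhamel's formula yields
\[
|\nabla^iw(t,x)|\le C_i\int_{\ell(t)}^{\ell_0}\frac{\ell\,d\ell}{(|x|+\ell)^{3+i}}\le C_i(|x|+\ell(t))^{-1-i}.
\]
In the annulus $\frac12<|x|<\frac34$, the pressure, $\partial_tw$ and their spatial derivatives are $O(M)$. Cut $w$ off inside this annulus, and restore zero divergence with Bogovski\u\i's right inverse of the divergence, which maps mean-zero functions in $W_0^{i,6}$ boundedly to $W_0^{i+1,6}$ \cite[Sec.~III.3]{Ga}. The resulting field $\tilde w$ has $\|\tilde w\|_*\le C$. The difference $\hat v-\tilde w$ solves the Stokes problem in $\Omega$ with zero initial value and a force of size $O(M)$ in $L^6$. By \eqref{sg}, its $C^1$ norm is at most $CMT_*^{1/8}\le CM^{7/8}$.
\end{proof}

The field $\bar g$ vanishes at $x_0=\ell y_0$, while the velocity need not. We compensate by the divergence-free field
\[
\Xi[v]=\tfrac12\curl\Big(\chi(|x-x_0|/\ell)\;(\hat cv)(t,x_0)\times(x-x_0)\Big),
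\]
which is compactly supported in $\Omega$. If $v=0$ on $\Gamma$, then $v-\Xi[v]/\hat c$ vanishes at $x_0$ and on $\Gamma$. The mean value theorem and (iii) give
\begin{equation}\label{vg}
|v-\Xi[v]/\hat c|\le C\|v\|_*|\bar g|,
\end{equation}
with $C$ independent of $M$.

Let $O=\{(t,x)\in(0,T_*)\times\Omega:\ x\ne\ell y_0,\ x\ne\ell y_1\}$. To functions $(c,\psi,J,D)$ and $v$ we associate the state
\[
z=\ell\,(g,e,u,D),\qquad e=-\nabla\psi,\quad g=e-\nabla\log c,\quad u=\frac{J+\Xi[v]}c-v .
\]
For $(\hat c,\hat\psi,\hat J,\hat D)$ and $\|v-\hat v\|_*<1$, Lemma~\ref{lem:v} and \eqref{vg} give
\[
u=sM\big(\bar u+O(M^{-1/8})|\bar g|\big).
\]
By (iv), for large $M$ the normalizations of $(\bar g,\bar e,u/(sM),\bar D)$ lie in a compact set $\mathcal C\subset\W$ that does not depend on $M$ or $v$. By (iii), $\ell|\bar g|,\ell|\bar e|\le C_1$. Apply Lemma~\ref{lem:M} to $C_1\mathcal C$ and use \eqref{scal}. We can then fix $M$, with $T_*<T$, and $k$ such that:
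\begin{equation}\label{start}
\begin{gathered}
\text{the state of $(\hat c,\hat\psi,\hat J,\hat D)$ and $v$ lies in $\U_k$ on all of $O$,}\\
\text{whenever $v|_\Gamma=0$ and }\|v-\hat v\|_*<1 .
\end{gathered}
\end{equation}

\subsection{The iteration}
A \emph{subsolution} is a tuple $(c,\psi,J,D)$ that differs from $(\hat c,\hat\psi,\hat J,\hat D)$ by functions in $C_c^\infty(O)$ and satisfies
\[
\partial_tc+\dv J=0,\qquad\dv D=c,\qquad|c-\hat c|<\hat c/2,\qquad\|v-\hat v\|_*<1,\qquad z\in\U_k\text{ on }O .
\]
Here $v$ solves the Stokes problem with force $-c\nabla\psi$ and $v(0)=0$. By \eqref{start}, the tuple $(\hat c,\hat\psi,\hat J,\hat D)$ is a subsolution.

\begin{lem}\label{lem:step}
Given a subsolution and $\eta>0$, there are subsolutions, indexed by large $N$, such that
\[
\|c_N-c\|_{L^\infty}+\|\psi_N-\psi\|_{L^\infty}+\|v_N-v\|_*\to0,\qquad z_N\rightharpoonup z\text{ in }L^2(O),
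\]
and $\limsup_N\int_O\dist(z_N,\K_k)\le C\eta$. The constant $C$ does not depend on the subsolution or on $\eta$.
\end{lem}
\begin{proof}
For $X\in O$, let $z'$ be a wave given by Lemma~\ref{lem:wave} for $z(X)$ and $\eta$. The range of $z(X)+z'$ is a compact subset of $\U_k$. Choose $\mu\in(0,\eta)$ smaller than half its distance to the complement of $\U_k$.

Take a closed cube in $O$ centered at $X$ and divide it into $N^4$ equal cubes. Place a rescaled copy of $z'$ in each of them. This gives a periodic field $z_N'$ with mean zero. Its potentials satisfy $\omega_1,\omega_2=O(N^{-2})$, and the first space and time derivatives of $\omega_1,\omega_2$ are $O(N^{-1})$.

Let $c_X,\ell_X$ be the values of $c,\ell$ at $X$, and put $\omega=c_X\ell_X^{-1}(\omega_2-\omega_1)$. On the cube set
\begin{align*}
c_N&=c+\dv\omega,&\psi_N&=\psi-\ell_X^{-1}\dv\omega_2,\\
J_N&=J-\partial_t\omega+c_X\ell_X^{-1}\curl\omega_3,&D_N&=D+\omega+\ell_X^{-1}\curl\omega_4 .
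\end{align*}
Both balance laws are preserved, and $c,\psi$ change by $O(1/N)$. Moreover,
\[
c_N\nabla\psi_N-c\nabla\psi=(c_N-c)\nabla\psi_N-(\psi_N-\psi)\nabla c+\nabla\big(c(\psi_N-\psi)\big).
\]
So the force changes by $O(1/N)$ in $L^\infty$ up to a gradient, and $\|v_N-v\|_*=O(1/N)$ by \eqref{sg}.

Inserting the definitions, we find on the cube
\[
z_N=z+\mathsf T\,z_N'+O(1/N).
\]
Here $\mathsf T$ is a continuous matrix function, depending only on $\ell/\ell_X$ and $c_X/c$, with $\mathsf T(X)=I$. For all sufficiently small cubes centered at $X$, and all $N$, we thus have $|z+\mathsf Tz_N'-z(X)-z_N'|<\mu$.

By Vitali's theorem, finitely many disjoint cubes of this kind cover $O$ up to measure $\eta$. We perturb in all of them at once. For large $N$, the state $z_N$ lies in $\U_k$ on these cubes, and its mean distance to $\K_k$ on each is at most $3\eta$.

Outside the cubes only the velocity changes, and $z_N=z+O(1/N)$. On the support of the earlier perturbation, $z$ is continuous with compact range in $\U_k$, so $z_N\in\U_k$ there for large $N$. On the rest of $O$ we use \eqref{start}. The remaining strict inequalities in the definition of a subsolution persist for large $N$. Finally, $z_N'\rightharpoonup0$ gives $z_N\rightharpoonup z$, and the integral bound follows because $\U_k$ is bounded.
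\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
Using Lemma~\ref{lem:step}, choose subsolutions inductively so that
\begin{gather*}
\|c_{j+1}-c_j\|_{L^\infty}+\|\psi_{j+1}-\psi_j\|_{L^\infty}+\|v_{j+1}-v_j\|_*+\int_O\dist(z_{j+1},\K_k)\le2^{-j},\\
|(z_{j+1}-z_j,z_i)_{L^2(O)}|\le2^{-j}\qquad(i\le j).
\end{gather*}
For $j>i$ this gives, in $L^2(O)$,
\[
0\le\|z_j-z_i\|^2\le\|z_j\|^2-\|z_i\|^2+2^{2-i}.
\]
The bounded sequence $\|z_j\|^2$ therefore converges, and $(z_j)$ is a Cauchy sequence. Its limit $z=\ell(g,e,u,D)$ lies in $\K_k$ almost everywhere. By measurable selection there is a director with $|d|^2=k$ such that $u=\Lambda g$ and $D=\E e$. We extend it by a constant vector of the same length for $t\ge T_*$.

The functions $c_j,\psi_j,v_j$ converge uniformly on $[0,T']\times\overline\Omega$ for each $T'<T_*$. Their limits satisfy $e=-\nabla\psi$, $\nabla c=c(e-g)$ and $\hat c/2\le c\le3\hat c/2$. On each such interval, $c$, $\nabla c$, $\nabla\psi$ and $u$ are bounded.

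For each subsolution we have $c_j(u_j+v_j)=J_j+\Xi[v_j]$. This flux has divergence $-\partial_tc_j$ and vanishes on $\Gamma$. Also $\dv D_j=c_j$ and $D_j\cdot\nu=\tau\psi_j$ on $\Gamma$. Passing to the limit in the weak forms gives \eqref{np} with $c(0)=\hat c(0)$, \eqref{poi} with $\xi=0$, and the Stokes equation with force $-c\nabla\psi$. The force and the fluxes are bounded on $[0,T']$, so $(v,c,0)$ has the regularity of a weak solution there.

The two-sided bound follows from (iii), since $\ell^2=2sM(T_*-t)$. By the uniqueness in Theorem~\ref{thm:wp}, a weak solution on $[0,T]$ would coincide with $(v,c,0)$ on $[0,T_*)$. This is impossible, because $\|c(t)\|_2\to\infty$.
\end{proof}

\begin{remark}
When $\lambda\ne\eps$, no bound in terms of $\|d\|_{L^\infty}$ holds even for smooth directors. Let $d_j$ be mollifications of the director above, and keep the same data. Suppose that, along a subsequence, weak solutions existed on $[0,T]$ with concentrations bounded in $L^\infty(0,T;L^2)$. By Lemma~\ref{lem:mult} and the equations, they would be bounded in $\Y$. Since $d_j\to d$ boundedly and almost everywhere, the compactness argument of Theorem~\ref{thm:opt} would give a weak solution for $d$ on $[0,T]$, a contradiction. Thus any positive result for $\lambda\ne\eps$ and large data has to use more about the director than its size.
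\end{remark}

\end{document}
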